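\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ee}{\mathrm{e}}

\title{\Large Stochastic Matching with Patience: the Value of an Idle Probe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic matching with patience, an edge must be probed to learn whether it exists, a successful probe is binding, and each online vertex tolerates a limited number of probes. The best known ratio for edge-weighted bipartite graphs has been $1-1/\ee\approx 0.632$, whether the online vertices arrive in random order, are drawn i.i.d., or are all known in advance. We break this barrier in the three models at once. We give 1) a $0.637$-competitive algorithm for arbitrary patience, and 2) a $0.644$-competitive algorithm for unit patience, which is known as matching with stochastic rewards. Both run in polynomial time and compete with the optimal adaptive offline policy.
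\end{abstract}

\section{Introduction}

Stochastic matching with patience was introduced by Chen, Immorlica, Karlin, Mahdian, and Rudra~\cite{CIKMR}, with kidney exchange and online dating in mind. Each edge of a known graph exists independently with a known probability. An algorithm probes edges one at a time and must match any probed edge that exists. The \emph{patience} of a vertex limits the number of probes on its edges. The goal is to maximize the expected weight of the matching, in comparison with the best probing policy.

Bansal et al.~\cite{BGLMNR} proposed an online version. Customers with i.i.d.\ types arrive one by one, and each looks at a limited number of items before leaving. Their competitive ratio was improved to $0.24$~\cite{AGM}, then to $0.46$~\cite{BSSXa}, and eventually to $1-1/\ee$~\cite{BMR,BGMS}. When every patience is one, the problem is called matching with \emph{stochastic rewards}~\cite{MP}, and $1-1/\ee$ is due to Brubach et al.~\cite{BSSXb}.

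We study the prophet secretary version of Borodin, MacRury, and Rakheja~\cite{BMR}, in which customers have independent but non-identical type distributions and arrive in random order. It contains the i.i.d.\ problem. It also contains the offline bipartite problem with patience on one side, since an offline algorithm can choose a random order by itself. The best known ratio is $1-1/\ee$ in all three settings~\cite{BMR,BM,BGMS,DGM}.

This constant is the integrality gap of the configuration LP behind those results, and it is optimal for non-adaptive algorithms~\cite{BM}. Without patience constraints, it was surpassed by Derakhshan and Farhadi~\cite{DF} in the offline model and by Chen, Huang, Li, and Tang~\cite{CHLT} in the prophet secretary model. With patience, the only improvement that we know of needs unit patience, unit weights, and one common constant edge probability~\cite{BSSXb}. To our knowledge, it has been open whether $1-1/\ee$ can be beaten in general, even offline and even with unit patience.

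\subsection{Our Contributions}

\paragraph{Result for Arbitrary Patience.}
We answer this question with a $0.637$-competitive algorithm for the prophet secretary version. It allows arbitrary weights, probabilities, and patience values. The same ratio follows for i.i.d.\ arrivals and for the offline problem with one-sided patience. We do not determine the optimal ratio in any of these models.

\paragraph{Technique: Activation Rates.}
We start from the main idea of Chen, Huang, Li, and Tang~\cite{CHLT}. They specify an algorithm by activation \emph{rates}, which makes each offline vertex disappear as if it were hit by a Poisson process. They keep the total rate invariant and move some of it from early times to late times. An edge that can be served late gives up its early chances, and this helps all the other edges. They also show that the obstacle to such a trade is a large item, which has an advantage of its own and should be treated separately.

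In their setting, an edge is served late by redirecting an online vertex whose chosen neighbor is taken. In ours, an online vertex has a whole list of neighbors to try, and nobody knows in advance which of them will succeed. A second chance now needs two resources: the vertex must still be unmatched, and it must have patience left.

\paragraph{Technique: Two Runs on One Budget.}
We draw two independent lists. While running the first, we simulate the probes on unavailable neighbors and call these entries \emph{idle}. The $k$-th entry of the second list may be probed if the $k$-th entry of the first was idle, and the entry at which the first run succeeded was idle too. Hence a second chance depends on at most two other offline vertices, however large the patience is. Activation rates give a product formula for the probability that both are idle. We also observe that a vertex which takes a second chance has made no new vertex idle by its first run. This lets us control the competition among second chances.

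\paragraph{Technique: Large Neighbors Make Up the Difference.}
A second list is of no use to an edge that the first list always reaches. We prove that such edges cannot take up much of an offline vertex unless it has large neighbors. Large neighbors, in turn, can be served late without a second list. \emph{One} quadratic inequality (Lemma~\ref{lem:flex}) measures both effects. It gives every offline vertex the same invariant, so we do not need to randomize between two algorithms as in~\cite{CHLT}.

\paragraph{Result for Stochastic Rewards.}
With unit patience, a second chance depends on only one other offline vertex. The same analysis then gives the ratio $0.644$.

\subsection{Related Works}

The configuration LP over lists, and its rounding with simulated probes, come from~\cite{BMR,BM,BGMS}. The subset constraints that we add on the offline side are those of Costello, Tetali, and Tripathi~\cite{CTT} and Gamlath, Kale, and Svensson~\cite{GKS}. Exponential attenuation goes back to Lee and Singla~\cite{LS}. Dividing by a computed probability to obtain an exact marginal is also a standard device~\cite{AGM,BSSXa}.

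Second choices have driven online stochastic matching since Feldman et al.~\cite{FMMM}; see~\cite{MOS,JL,Yan}. Trading early opportunities for late second choices appears in Yan~\cite{Yan}. Our Lemma~\ref{lem:flex} is a quadratic relative of the $1-\ln 2$ bound of~\cite{MOS} and of its extension to large items in~\cite{CHLT}.

Without patience, the offline bipartite problem admits a $0.698$-approximation by Peng and Tang~\cite{PT}. With patience on both sides, Derakhshan, Ghasemi, and MacRury~\cite{DGM} obtain $0.58$ for bipartite graphs, and Pollner et al.~\cite{PRSW} obtain $0.395$ for general graphs. We do not treat patience on the offline side. For matroid prophet secretary, the $1-1/\ee$ barrier was recently broken by Esfandiari and Hajiaghayi~\cite{EH}.

\section{Matching with Arbitrary Patience}

\subsection{Preliminaries}

\paragraph{Model.}
There is a set $U$ of offline vertices, and there are $n$ online vertices. Online vertex $i$ has a type $\tau$ drawn from a known distribution $\pi_i$ with finite support, and an arrival time $t_i$ uniform on $[0,1]$. All these draws are independent. An algorithm that sees only a random order can generate the sorted times by itself.

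A type $\tau$ specifies a patience $\ell_\tau\ge1$ and, for each $u\in U$, a probability $p_{\tau u}$ and a weight $w_{\tau u}\ge0$. Given the types, edges exist independently with these probabilities. When $i$ arrives, the algorithm learns $i$, $\tau$, and $t_i$. It may then probe, one after another, at most $\ell_\tau$ distinct edges from $i$ to unmatched offline vertices. The first probed edge that exists is matched, and this ends the turn of $i$.

The benchmark $\OPT$ is the expected weight obtained by the best adaptive offline policy. This policy knows all types and may interleave the probes of different vertices in any order. It obeys the same patience and commitment rules. An algorithm is \emph{$\Gamma$-competitive} if its expected weight is at least $\Gamma\cdot\OPT$.

From now on, an \emph{edge} is a triple $e=(i,\tau,u)$ with $r_e:=\pi_i(\tau)p_{\tau u}>0$, and $w_e:=w_{\tau u}$. Let $E_u$ be the set of edges at $u$, and $E_{iu}$ the set of edges between $i$ and $u$.

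\paragraph{Lists and Runs.}
A \emph{list} for type $\tau$ is a sequence of at most $\ell_\tau$ distinct vertices $u$ with $p_{\tau u}>0$. A \emph{run} of the list visits its entries in order and flips a coin of bias $p_{\tau u}$ at entry $u$. At the first heads it stops and \emph{succeeds} at that entry. Let $\mathcal P_\tau$ be the polytope of the vectors $(\Pr[\text{the run visits }u])_u$ over all distributions on lists.

\paragraph{LP Relaxation.}
We use the following program.
\begin{align}
\max\quad & \sum_e w_e r_e y_e \notag\\
\text{subject to}\quad & (y_{(i,\tau,u)})_u\in\mathcal P_\tau && \forall i,\tau \label{eq:lists}\\
& \sum_{e\in S} r_e y_e\le 1-\prod_i\Big(1-\sum_{e\in S\cap E_{iu}} r_e\Big) && \forall u\in U,\ S\subseteq E_u \label{eq:subsets}
\end{align}

\begin{fact}\label{fact:lp}
The value of the program is at least $\OPT$. In polynomial time one can find an optimal solution $y$, together with distributions $D_{i\tau}$ on lists that realize \eqref{eq:lists}.
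\end{fact}

This combines arguments from~\cite{BM,GKS}; Appendix~\ref{app:lp} gives a proof. Fix such a solution and write
\[
x_e:=r_ey_e,\qquad x_{iu}:=\sum_{e\in E_{iu}}x_e,\qquad X_u:=\sum_i x_{iu}.
\]
Thus $x_e$ is the probability that $i$ has type $\tau$ and that a run of a list from $D_{i\tau}$ succeeds at $u$. A run succeeds at most once, so $\sum_u x_{iu}\le1$. Constraint \eqref{eq:subsets} gives $X_u\le1$.

\subsection{Our Result}

\begin{theorem}\label{thm:main}
There is a polynomial-time online algorithm that matches every edge $e$ with probability at least $0.637\,x_e$. In particular, it is $0.637$-competitive.
\end{theorem}

Identical distributions $\pi_i$ give the i.i.d.\ model, and point masses give the offline model with one-sided patience. The theorem therefore applies to both.

Section~\ref{sec:framework} adapts activation rates to probing and recovers $1-1/\ee$ as a warm-up. Section~\ref{sec:algo} presents the algorithm, and Section~\ref{sec:proof} analyzes it.

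\subsection{Activation-Based Probing}\label{sec:framework}

\subsubsection{General Framework}

The algorithm can flip the coin of an entry in two ways. It can probe the edge, or it can \emph{simulate} the probe with a private coin of the same bias. As long as no edge is probed twice, every flip is a fresh independent coin. We may therefore regard the time, type, lists, coins, and auxiliary random numbers of vertex $i$ as drawn in advance. We call them the \emph{private randomness} of $i$. It is independent across vertices.

Choose activation rates $a_e(t)\in[0,1]$, and a function $\Lambda(t)\le 1$ that satisfies the invariant
\begin{equation}\label{eq:invariant}
\sum_{e\in E_u}x_ea_e(t)\le\Lambda(t)\qquad\forall u,t.
\end{equation}
For $e\in E_{iu}$, define
\[
L_{iu}(t):=\int_0^t\sum_{f\in E_{iu}}x_fa_f(s)\dd s,\qquad
g_e(t):=a_e(t)\,\ee^{-L_{iu}(t)},\qquad
L(t):=\int_0^t\Lambda(s)\dd s.
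\]

Offline vertices receive \emph{marks} from two sources.
\begin{itemize}
\item When $i$ arrives at time $t$ with type $\tau$, it draws independent uniform numbers $\xi_u\in[0,1]$ and runs a list from $D_{i\tau}$. It marks $u$ if the run succeeds at $u$ and $\xi_u\le g_{(i,\tau,u)}(t)$. It does so whether the success was real or simulated.
\item Each $u$ receives background marks from its own independent Poisson process, whose rate is the slack in \eqref{eq:invariant}.
\end{itemize}
The mark of $i$ depends only on its private randomness, and $i$ marks at most one vertex.

\begin{lemma}\label{lem:marks}
Vertex $i$ marks $u$ before time $t$ with probability $1-\ee^{-L_{iu}(t)}$. Conditioned on $t_i=t$, vertex $u$ has no mark before $t$ with probability $\ee^{-L(t)+L_{iu}(t)}$.
\end{lemma}

\begin{proof}
The first probability is $\int_0^t\sum_{e\in E_{iu}}x_eg_e(s)\dd s=\int_0^tL_{iu}'(s)\ee^{-L_{iu}(s)}\dd s$. For the second, multiply $\ee^{-L_{ju}(t)}$ over all $j\ne i$ with the probability $\ee^{-L(t)+\sum_jL_{ju}(t)}$ of no background mark.
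\end{proof}

\subsubsection{Warm-up: Constant Activation Rates}

Take $a_e=\Lambda=1$. At entry $u$, probe if $\xi_u\le g_e(t)$ and $u$ has no mark, and simulate otherwise. Then $e$ is matched exactly when it places the first mark on $u$. By Lemma~\ref{lem:marks}, this has probability
\[
\int_0^1x_eg_e(t)\,\ee^{-L(t)+L_{iu}(t)}\dd t=x_e\int_0^1\ee^{-t}\dd t=(1-1/\ee)\,x_e.
\]

This algorithm leaves two opportunities unused. First, a late vertex simulates most of its probes, so it could try another list. Such a list offers a new chance to $e$ when the first run missed $u$, which has probability $1-y_e$. Second, the factor $\ee^{-L_{iu}(t)}$ rejects a fraction of roughly $x_{iu}t$ of the visits, which is significant for a large neighbor $i$. The next lemma says that every heavily used offline vertex has plenty of one opportunity or the other. It is proved in Appendix~\ref{app:flex}.

\begin{lemma}\label{lem:flex}
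For every $u\in U$,
\[
\sum_i\sum_{e\in E_{iu}}x_e\Big(1-y_e+\frac{x_{iu}}2\Big)\ \ge\ \frac{X_u^2}{2}.
\]
\end{lemma}

\subsection{Step Activation Rates with a Second Run}\label{sec:algo}

The algorithm has two parameters, a time $\alpha\le0.119$ and a function $\kappa$. We require $\kappa(t)=0$ for $t<1/2$, and $0\le\kappa(t)\le t/2$ for $t\ge 1/2$. For Theorem~\ref{thm:main} we take
\begin{equation}\label{eq:params}
\alpha=0.042,\qquad \kappa(t)=t^2/4\quad\text{for }t\ge1/2.
\end{equation}

\paragraph{Rates.}
Define the \emph{flexibility} of $e\in E_{iu}$ as
\[
\phi_e:=s_u\Big(1-y_e+\frac{x_{iu}}2\Big)\in[0,3/2],
\]
where $s_u$ is the largest number in $[0,1]$ for which
\begin{equation}\label{eq:budget}
\sum_{e\in E_u}x_e\phi_e\le\frac12.
\end{equation}
Flexible edges start slowly. We set
\[
a_e(t)=\begin{cases}1-\frac23\phi_e & t<\alpha,\\ 1& t\ge\alpha,\end{cases}
\qquad\qquad
\Lambda(t)=\begin{cases}\frac23 & t<\alpha,\\ 1& t\ge\alpha.\end{cases}
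\]
They are repaid after time $1/2$ by \emph{bonus proposals} of two kinds. The first kind uses the larger threshold
\[
g_e^+(t):=g_e(t)\Big(1+\frac{s_ux_{iu}\kappa(t)}2\Big),
\]
and the second kind uses a second list.

\paragraph{Open and Idle Vertices.}
An offline vertex is \emph{open} if it has received neither a mark nor a bonus proposal. Suppose that $i$ arrives at time $t$ with type $\tau$. A vertex $v$ is \emph{idle} for $i$ if $\xi_v>g^+_{(i,\tau,v)}(t)$ or $v$ was marked before $t$. Idleness does not depend on bonus proposals. For $e=(i,\tau,u)$ and a set $K\not\ni u$ of at most two neighbors of type $\tau$, let
\[
Q_e(K,t):=\Pr\big[\text{all of $K$ is idle for $i$}\ \big|\ t_i=t,\ i\text{ has type }\tau,\ u\text{ has no mark before }t\big].
\]

\begin{tcolorbox}[title=Step Activation Rates with a Second Run]
Generate the background marks. When $i$ arrives at time $t$ with type $\tau$, draw independent uniform $\xi_u,\xi'_u\in[0,1]$ for all $u$. Below, $e$ stands for $(i,\tau,u)$.
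\begin{enumerate}[(1)]
\item \textbf{First run.} Run a list drawn from $D_{i\tau}$.
\begin{enumerate}[(a)]
\item At entry $u$, probe if $u$ is open and not idle. Otherwise simulate.
\item If the run succeeds at $u$, mark $u$ when $\xi_u\le g_e(t)$, and make a bonus proposal to $u$ when $g_e(t)<\xi_u\le g_e^+(t)$.
\end{enumerate}
\item \textbf{Second run} (only if $t\ge1/2$). Run an independent list from $D_{i\tau}$, with fresh coins.
\begin{enumerate}[(a)]
\item At its $k$-th entry $u$, let $K$ consist of the $k$-th vertex visited by the first run and the vertex at which the first run succeeded, whichever of these exist.
\item \emph{Activate} $u$ if the first run did not visit $u$, all of $K$ is idle, and
\[
\xi'_u\le s_u\,\ee^{-L_{iu}(t)}\,\kappa(t)\big/Q_e(K,t).
\]
\item Probe if $u$ is activated and open. Otherwise simulate.
\item If the run succeeds at an activated entry $u$, make a bonus proposal to $u$.
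\end{enumerate}
\end{enumerate}
\end{tcolorbox}

We first check that the algorithm is well-defined.

\begin{lemma}\label{lem:feasible}
The invariant \eqref{eq:invariant} holds, $g_e^+(t)\le1$, and all probes are legal. A mark or a bonus proposal from $i$ to an open vertex $u$ matches $i$ with $u$.
\end{lemma}

\begin{proof}
For $t\ge\alpha$ the invariant is $X_u\le1$. For $t<\alpha$ its left side is $X_u-\frac23\sum_{e\in E_u}x_e\phi_e$. If \eqref{eq:budget} is tight, this is at most $2/3$. Otherwise $s_u=1$, and Lemma~\ref{lem:flex} bounds it by $X_u-X_u^2/3\le2/3$.

For $t<1/2$ we have $g_e^+=g_e\le 1$. For $t\ge1/2$ we have $L_{iu}(t)\ge x_{iu}(t-\alpha)\ge x_{iu}\kappa(t)/2$, so again $g_e^+(t)\le1$.

Every match comes with a mark or a bonus proposal, so open vertices are unmatched. The second run never probes a vertex visited by the first. For each $k\le\ell_\tau$, at most one run probes its $k$-th entry, because idle vertices are not probed in the first run. Hence patience is respected. If the first run ends with a real success, then every $K$ contains a non-idle vertex and the second run probes nothing. Finally, a mark or a bonus proposal from $i$ to an open vertex comes from an entry that was really probed and succeeded.
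\end{proof}

The next lemma shows that the threshold in step (2b) is at most $1$. This is the only place where the choice \eqref{eq:params} is constrained by having two vertices in $K$.

\begin{lemma}\label{lem:idle}
Let $t\ge1/2$. If $|K|\le1$, then $Q_e(K,t)\ge t/2$. If $|K|=2$ and the parameters are as in \eqref{eq:params}, then $Q_e(K,t)\ge\kappa(t)$.
\end{lemma}

\begin{proof}
The marks placed before $t$ by the vertices $j\ne i$ are independent. To condition on $u$ having no mark, we may redraw the outcome of each $j$ that marks $u$. Since $u\notin K$, this removes no mark from $K$. It thus suffices to prove the bounds without conditioning on $u$.

Put $\eta:=\ee^{\alpha/3}$, so that $\ee^{-L(t)}=\eta\,\ee^{-t}$. By Lemma~\ref{lem:marks}, a vertex $v$ is non-idle with probability $\theta_v\ee^{-L(t)}$, where $\theta_v:=1+s_vx_{iv}\kappa(t)/2$.

\paragraph{At Most One Vertex.}
The case $K=\emptyset$ is trivial. For $|K|=1$, the probability is at least $1-1.041(1+t/4)\ee^{-t}$. This function is concave. It exceeds $0.28$ at $t=1/2$ and $0.52$ at $t=1$, so it is at least $t/2$.

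\paragraph{Two Vertices.}
Let $K=\{v,v'\}$. Fix $j\ne i$, and write $b=L_{jv}(t)$, $b'=L_{jv'}(t)$, and $m_j=(b+b')/2$. Since $x_{jv}+x_{jv'}\le1$, we have $m_j\le t/2$. Also $\sum_jm_j\le L(t)\le t$. Vertex $j$ marks at most one vertex, so it marks neither $v$ nor $v'$ before $t$ with probability
\[
\ee^{-b}+\ee^{-b'}-1=\ee^{-b-b'}\big(\ee^{b}+\ee^{b'}-\ee^{b+b'}\big)\ \ge\ \ee^{-b-b'}\,\ee^{\psi(m_j)},
\]
where $\psi(m):=m+\ln(2-\ee^m)$ and we used $\ee^b+\ee^{b'}\ge2\ee^{m_j}$. On $[0,1/2]$, the function $\psi$ is concave and non-positive, with $\psi(0)=0$. Therefore
\[
\sum_{j\ne i}\psi(m_j)\ge\sum_{j\ne i}\frac{2m_j}{t}\,\psi(t/2)\ge2\psi(t/2).
\]
Let $z:=\ee^{-t/2}$. Taking into account the background marks and the numbers $\xi_v,\xi_{v'}$, both vertices are non-idle with probability at least
\[
\theta_v\theta_{v'}\,\ee^{-2L(t)+2\psi(t/2)}=\theta_v\theta_{v'}\,\eta^2(2z-1)^2.
\]

Put $d:=\theta_v+\theta_{v'}-2$. Then $0\le d\le\kappa(t)/2$, because $x_{iv}+x_{iv'}\le1$. Moreover $\theta_v\theta_{v'}\eta^2\ge(1+d)\eta^2\ge2\eta-1+d\eta$. Inclusion--exclusion gives
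\begin{align*}
Q_e(K,t)&\ge1-(2+d)\eta z^2+(2\eta-1+d\eta)(2z-1)^2\\
&=2(1-z)^2-\big(2(\eta-1)+d\eta\big)(1-z)(3z-1)\\
&\ge2(1-z)^2-0.0094-0.17\,\kappa(t).
\end{align*}
The last step uses $(1-z)(3z-1)\le1/3$ and $\eta<1.0141$.

It remains to check that $2(1-z)^2\ge0.2925\,t^2+0.0094$. The ratio $2(1-z)^2/t^2$ decreases in $t$. It exceeds $0.347$ at $t=3/4$ and $0.3096$ at $t=1$. Hence $2(1-z)^2-0.2925\,t^2$ is at least $0.0545/4>0.0094$ on $[1/2,3/4]$, and at least $0.0171\cdot9/16>0.0094$ on $[3/4,1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Until the last paragraph of this subsection, we use only the general requirements on $\alpha,\kappa$ and the fact that $Q_e(K,t)\ge\kappa(t)$ for every $K$ that occurs.

For $e\in E_{iu}$, condition on $t_i=t$. Let $B_e(t)$ be the event that $i$ makes a bonus proposal along $e$ and that $u$ has no mark before $t$. Let $\beta_e(t)$ be its probability. Let $\beta_e^{-j}(t)$ be its probability when another online vertex $j$ is deleted and all parameters, including $Q$, stay unchanged.

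\begin{lemma}\label{lem:bonus}
We have $\beta_e(t)=x_e\phi_e\kappa(t)\ee^{-L(t)}$ and $\beta_e^{-j}(t)\le\ee^{L_{ju}(t)}\beta_e(t)$.
\end{lemma}

\begin{proof}
For $t<1/2$ everything is zero, so let $t\ge1/2$. By Lemma~\ref{lem:marks}, the first run contributes
\[
x_e\big(g_e^+(t)-g_e(t)\big)\ee^{-L(t)+L_{iu}(t)}=x_e\cdot\frac{s_ux_{iu}}2\cdot\kappa(t)\ee^{-L(t)}.
\]

For the second run, we need that $i$ has the type of $e$, that the first run misses $u$, and that the second run succeeds at $u$. This has probability $x_e(1-y_e)$. Fix the lists and coins of both runs. They determine $K$, and they are independent of $\xi$, $\xi'$, and the earlier marks. Then $u$ has no mark and is activated with probability
\[
\ee^{-L(t)+L_{iu}(t)}\cdot Q_e(K,t)\cdot\frac{s_u\ee^{-L_{iu}(t)}\kappa(t)}{Q_e(K,t)}=s_u\kappa(t)\ee^{-L(t)}.
\]
The two contributions are disjoint, and their sum is the claimed value.

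The event $B_e(t)$ depends only on the private randomness of $i$ and on the set of vertices marked before $t$. It stays true when a vertex other than $u$ is added to that set. Suppose that it holds with $j$ deleted. Independently, with probability $\ee^{-L_{ju}(t)}$, vertex $j$ does not mark $u$ before $t$, and then the event also holds with $j$ present.
\end{proof}

We now bound the harm that bonus proposals do to marks.

\begin{lemma}\label{lem:open}
For every $i$, $u$, and $t$,
\[
\Pr[u\text{ is open at time }t\mid t_i=t]\ \ge\ \ee^{L_{iu}(t)}\Big(\ee^{-L(t)}-\frac12\int_0^t\kappa(s)\ee^{-L(s)}\dd s\Big).
\]
\end{lemma}

\begin{proof}
Given $t_i=t$, the past is that of the process with $i$ deleted. Suppose that $u$ has no mark before $t$ but is not open. Then $B_f(s)$ occurred for some $s<t$ and some $f\in E_u\setminus E_{iu}$. By Lemma~\ref{lem:bonus} and \eqref{eq:budget}, this has probability at most
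\[
\sum_{f\in E_u\setminus E_{iu}}\int_0^t\beta_f^{-i}(s)\dd s\le\ee^{L_{iu}(t)}\cdot\frac12\int_0^t\kappa(s)\ee^{-L(s)}\dd s.
\]
Subtract this from the probability in Lemma~\ref{lem:marks}.
\end{proof}

Next we bound the harm that bonus proposals do to one another. They may be strongly correlated, since the same idle vertices can enable many of them.

\begin{lemma}\label{lem:survive}
For $e\in E_{iu}$ and $t\ge1/2$,
\[
\Pr[B_e(t)\text{ and }u\text{ is open at time }t\mid t_i=t]\ \ge\ \frac{3-\ee^{t-1/2}}2\,\beta_e(t).
\]
\end{lemma}

\begin{proof}
Suppose that $B_e(t)$ holds but $u$ is not open. Then some $j\ne i$ made a bonus proposal along an edge $f\in E_{ju}$ at a time $s\in[1/2,t)$.

We claim that $j$ added nothing to the set of marked vertices. If the proposal came from its first run, then $j$ placed no mark. If it came from its second run, then the first run of $j$ either did not succeed or succeeded at an idle vertex $v$. In the latter case, either $\xi_v>g^+\ge g$ and no mark was placed, or $v$ had been marked already. Thus $B_e(t)$ also holds with $j$ deleted.

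In addition, $j$ has the type of $f$, and one of the following happened:
\begin{itemize}
\item its first run succeeded at $u$, and $g_f(s)<\xi_u\le g_f^+(s)$; or
\item its first run missed $u$, its second run succeeded at $u$, and $\xi'_u\le s_u\ee^{-L_{ju}(s)}$.
\end{itemize}
The second item uses $Q\ge\kappa$. These events depend only on the private randomness of $j$, so they are independent of the process with $j$ deleted. Given $t_j=s$, their total probability is at most $x_f\phi_f\ee^{-L_{ju}(s)}$, because $\kappa\le1$.

By a union bound and Lemma~\ref{lem:bonus}, the probability that $B_e(t)$ holds and $u$ is not open is at most
\[
\sum_{j\ne i}\sum_{f\in E_{ju}}\int_{1/2}^tx_f\phi_f\,\ee^{L_{ju}(t)-L_{ju}(s)}\,\beta_e(t)\dd s
\ \le\ \frac{\ee^{t-1/2}-1}2\,\beta_e(t).
\]
Here we used $L_{ju}(t)-L_{ju}(s)\le t-s$ and \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
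Fix $e\in E_{iu}$. By Lemma~\ref{lem:feasible}, $e$ is matched if it carries a mark or a bonus proposal while $u$ is open. These two cases are disjoint.

\paragraph{Marks.}
Given $t_i=t$, vertex $i$ marks $u$ along $e$ with probability $x_eg_e(t)$, independently of the past. By Lemma~\ref{lem:open}, this case has probability at least
\[
x_e\int_0^1a_e(t)\Big(\ee^{-L(t)}-\frac12\int_0^t\kappa(s)\ee^{-L(s)}\dd s\Big)\dd t.
\]

\paragraph{Bonus Proposals.}
By Lemmas~\ref{lem:bonus} and~\ref{lem:survive}, this case has probability at least
\[
x_e\phi_e\int_{1/2}^1\frac{3-\ee^{t-1/2}}2\,\kappa(t)\ee^{-L(t)}\dd t.
\]

\paragraph{Combining the Two Cases.}
Recall that $\eta=\ee^{\alpha/3}$ and that $\kappa$ vanishes on $[0,\alpha]$. We have
\[
\int_0^\alpha\ee^{-L(t)}\dd t=\frac32(1-\eta^{-2}),\qquad \int_\alpha^1\ee^{-L(t)}\dd t=\eta^{-2}-\frac{\eta}{\ee}.
\]
Define the cost and the gain of bonus proposals by
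\[
C:=\frac12\int_{1/2}^1(1-t)\kappa(t)\ee^{-t}\dd t,\qquad G:=\int_{1/2}^1\frac{3-\ee^{t-1/2}}2\,\kappa(t)\ee^{-t}\dd t.
\]
Adding the two cases gives
\begin{equation}\label{eq:ratio}
\Pr[e\text{ is matched}]\ \ge\ x_e\,(\Gamma+\phi_e\Delta),
\end{equation}
where
\[
\Gamma:=\frac{3-\eta^{-2}}2-\eta\Big(\frac1\ee+C\Big),\qquad\Delta:=\eta G-(1-\eta^{-2}).
\]

\paragraph{Choice of Parameters.}
With \eqref{eq:params}, Lemma~\ref{lem:idle} gives $Q\ge\kappa$, and direct integration gives
\[
C=\frac18\Big(\frac{11}\ee-\frac{53}{8\sqrt\ee}\Big)<0.003552,\qquad
G=\frac18\Big(\frac{227}{24\sqrt\ee}-\frac{15}\ee\Big)>0.027322.
\]
Also $1.014098<\eta<1.014099$ and $0.027611<1-\eta^{-2}<0.027612$. Hence $\Delta>0$ and $\Gamma>0.6371$. Multiplying \eqref{eq:ratio} by $w_e$ and summing over $e$ proves the competitive ratio, by Fact~\ref{fact:lp}. The running time is discussed in Appendix~\ref{app:lp}.
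\end{proof}

\section{Matching with Stochastic Rewards}

When every patience is one, both lists have at most one entry. A second chance then waits for a single idle vertex, and we can afford more bonus proposals.

\begin{theorem}\label{thm:unit}
If $\ell_\tau=1$ for every type $\tau$, there is a polynomial-time $0.644$-competitive algorithm.
\end{theorem}

\begin{proof}
Run the same algorithm with $\alpha=0.119$ and $\kappa(t)=t/2$ for $t\ge1/2$. Every set $K$ has at most one element, so Lemma~\ref{lem:idle} gives $Q\ge\kappa$ and \eqref{eq:ratio} applies. Now
\[
C=\frac14\Big(\frac3\ee-\frac7{4\sqrt\ee}\Big)<0.01056,\qquad
G=\frac14\Big(\frac{33}{8\sqrt\ee}-\frac6\ee\Big)>0.07366.
\]
Also $1.04046<\eta<1.04047$ and $0.07626<1-\eta^{-2}<0.07627$. Hence $\Delta>0$ and $\Gamma>0.6443$.
\end{proof}

\appendix

\section{Proof of Fact~\ref{fact:lp} and Running Time}\label{app:lp}

\paragraph{Validity.}
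For $e=(i,\tau,u)$, let $y_e$ be the probability that the optimal policy probes $e$, given that $i$ has type $\tau$. The decision to probe an edge is independent of whether it exists. So $e$ is matched with probability $r_ey_e$, and the objective equals $\OPT$.

Fix the type $\tau$ of $i$, the other types, the states of all edges not incident to $i$, and the coins of the policy. Consider the sequence of edges of $i$ that the policy would probe if all of them failed, omitting edges of probability zero. This sequence is a list. The actual execution follows it until the first success at $i$, and probes no edge of $i$ afterwards. Averaging over what we fixed gives \eqref{eq:lists}.

Call $e=(i,\tau,u)$ \emph{realized} if $i$ has type $\tau$ and the edge from $i$ to $u$ exists. The right side of \eqref{eq:subsets}, which we denote by $F(S)$, is the probability that some edge of $S$ is realized. At most one edge of $S$ is matched, and it must be realized. This gives \eqref{eq:subsets}.

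\paragraph{Solving the Program.}
As the probability of a union of events, $F$ is monotone and submodular. Hence \eqref{eq:subsets} can be separated by submodular minimization.

To maximize $\sum_uc_uy_u$ over $\mathcal P_\tau$, it suffices to use entries with $c_u>0$, since deleting the last entry with $c_u\le0$ does not decrease the objective. Swapping adjacent entries shows that an optimal list can be sorted by decreasing $c_u/p_{\tau u}$. A dynamic program over this order finds the best subsequence of length at most $\ell_\tau$. For rational polytopes, polynomial-time optimization yields polynomial-time separation and decomposition into vertices, and separation yields optimization~\cite{GLS}. This proves Fact~\ref{fact:lp}.

\paragraph{Computing the Thresholds.}
The functions $L_{iu}$ are piecewise linear. Let $h_{jv}:=1-\ee^{-L_{jv}(t)}$, and let $L^{\circ}_v:=L(t)-\sum_jL_{jv}(t)$ be the expected number of background marks on $v$ before $t$. By inclusion--exclusion,
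\[
Q_e(K,t)=\sum_{J\subseteq K}(-1)^{|J|}\prod_{v\in J}\Big(g^+_{(i,\tau,v)}(t)\,\ee^{-L^{\circ}_v}\Big)\prod_{j\ne i}\Big(1-\frac{\sum_{v\in J}h_{jv}}{1-h_{ju}}\Big).
\]
This sum has at most four terms. Computing times and thresholds to polynomially many bits changes every probability by an exponentially small amount, which the slack in the constants $0.6371$ and $0.6443$ absorbs.

\section{Proof of Lemma~\ref{lem:flex}}\label{app:flex}

Fix $u$ and write $X=X_u$. Since $y_e=x_e/r_e$, the lemma states that
\[
\Phi(x):=\sum_{e\in E_u}\frac{x_e^2}{r_e}-\frac12\sum_ix_{iu}^2+\frac{X^2}2-X\ \le\ 0
\]
on the polymatroid $\{x\ge0:\ x(S)\le F(S)\text{ for all }S\subseteq E_u\}$.

We have $\sum_{e\in E_{iu}}r_e\le1$. By Cauchy--Schwarz, $x_{iu}^2\le\sum_{e\in E_{iu}}x_e^2/r_e$ for every real vector $x$. The quadratic part of $\Phi$ is therefore positive semidefinite, and $\Phi$ is convex. It suffices to check the vertices of the polymatroid.

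By Edmonds' theorem (see~\cite[Chapter 44]{Sch}), each vertex is obtained by ordering a subset of $E_u$ and setting $x_e=F(S_e\cup\{e\})-F(S_e)$, where $S_e$ is the set of edges that precede $e$. The other coordinates are zero. Let $R_j(S):=\sum_{f\in S\cap E_{ju}}r_f$. For an edge $e\in E_{iu}$ in the order,
\[
y_e=\frac{x_e}{r_e}=\prod_{j\ne i}\big(1-R_j(S_e)\big),\qquad 1-x(S_e)=1-F(S_e)=y_e\big(1-R_i(S_e)\big).
\]
The first formula shows that $y_f\ge y_e$ for every $f\in S_e\cap E_{iu}$. Hence $x(S_e\cap E_{iu})\ge y_eR_i(S_e)$, and the second formula gives
\[
y_e\le1-x(S_e)+x(S_e\cap E_{iu}).
\]
Multiply by $x_e$ and sum over the order:
\[
\sum_ex_ey_e\le X-\frac12\Big(X^2-\sum_ex_e^2\Big)+\frac12\Big(\sum_ix_{iu}^2-\sum_ex_e^2\Big)=X-\frac{X^2}2+\frac12\sum_ix_{iu}^2.
\]
This is $\Phi(x)\le0$. \qed

\end{document}
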